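# Mediated communication of dispersed information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker who cannot commit relies on several experts. Each observes a different signal and has a bias of size $\varepsilon$. With a single expert, the loss in the standard model is of order $\varepsilon$ whether or not a mediator is available. We show that this changes with two or more experts. For a generic ideal action, the best communication equilibrium loses $Q\varepsilon^2+o(\varepsilon^2)$, where $Q$ is the value of a least-squares problem. This is the order of the loss under full commitment. By contrast, every conversation in which the decision maker sees all messages loses at least order $\varepsilon$. The results allow for general smooth payoffs and correlated signals. The quadratic rate holds for all biases if and only if the ideal action has no infinitesimal symmetry.

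*Keywords:* Mediation, cheap talk, multiple senders, communication equilibrium

*JEL:* C72, D82, D83

## 1 Introduction

Many decisions rest on advice from several experts, each of whom knows part of what matters and has a stake in the outcome. The decision maker can question them himself, or he can let a mediator collect their reports and pass on a recommendation. With one expert, the value of a mediator is known in the uniform-quadratic example of Crawford and Sobel (1982). For a bias $b\le 1/2$, the best mediator loses $b(1-b)/3$ (Goltsman et al., 2009). To first order this is no better than plain cheap talk, while a decision maker who can commit loses at most $b^2$.

What a mediator can achieve with several partially informed experts is an open problem. To our knowledge, not even the order of the loss has been determined. We solve the problem to leading order in the bias, for all but an exceptional class of decision problems.

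We consider $n\ge2$ *senders* (she), each with a private real-valued signal, and a *receiver* (he) who takes a real-valued action. The receiver's ideal action is an increasing function $g$ of the signals. Each sender's payoff differs from his by a smooth term of size $\varepsilon$. There are no transfers, and the receiver is free to ignore any recommendation.

Our main result is that optimal mediation loses $Q\varepsilon^2+o(\varepsilon^2)$, with an explicit constant $Q$, whenever $g$ has no infinitesimal symmetry. This condition holds generically, and it is necessary for the quadratic rate to hold for all biases. Sums and products of signals violate it, so the most tractable specifications are the exceptional ones. We also show that no conversation with the receiver, however long, has a loss of smaller order than $\varepsilon$. The ratio of the unmediated to the mediated loss therefore grows without bound as the conflict vanishes.

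The reason is as follows. An upward-biased sender reports truthfully if the action is shifted upward on average, where states are weighted by how much her report matters. The receiver obeys if the shift averages to zero given the recommendation. With one sender, only costly noise can reconcile these requirements. With several senders, states that share an ideal action differ in how much each report matters. A mediator can raise the action where reports matter much and lower it where they matter little, as long as the receiver cannot tell these states apart.

**Related literature.** We use the communication equilibria of Myerson (1982) and Forges (1986). The closest work is Goltsman et al. (2009), who compare mediation, commitment and conversation with one sender. As in their analysis, we use the variance of the action as a substitute for transfers. Blume et al. (2007) attain their mediation bound with a noisy channel, and Krishna and Morgan (2004) show that conversations can improve on a single message. Dessein (2002) shows that delegation beats cheap talk for small biases, and Dilmé (2022) approximates the equilibria of the general Crawford–Sobel model in this limit. All of these papers have one sender.

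In Krishna and Morgan (2001), Battaglini (2002) and Arieli et al. (2022), several senders share the same information, so that their reports can be compared. Our senders cannot be checked in this way. Austen-Smith (1993), Wolinsky (2002) and McGee and Yang (2013) study partially informed senders in specific models. Dai and Merotto (2026) characterize when mediation is informative in linear-quadratic games in which the informed players themselves act.

Our proofs use three standard tools: the envelope theorem (Milgrom and Segal, 2002), the product structure of communication transcripts (Kushilevitz and Nisan, 1997), and the compactness of conditional expectation operators familiar from additive regression (Breiman and Friedman, 1985). For two senders, our symmetries are the infinitesimal automorphisms of a planar three-web (Blaschke and Bol, 1938).

Section 2 sets up the model, Section 3 states the results, and Section 4 concludes. All proofs are in Appendix A.

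## 2 Theory

### 2.1 Model

Sender $i\in\{1,\dots,n\}$, $n\ge2$, privately observes $\theta_i\in[0,1]$. The state $\theta\in\Theta=[0,1]^n$ has a strictly positive density $f\in C^2(\Theta)$. The receiver chooses an action $a$ from a compact interval $A$. We write $\partial_i$ for the derivative in $\theta_i$ at fixed $a$.

**Payoffs.** The receiver's payoff $u\in C^3(\mathbb R\times\Theta)$ satisfies $u_{aa}<0$ and $\partial_iu_a>0$. It is maximized at an *ideal action* $g(\theta)\in A$. Thus $g\in C^2$ and $g_i:=\partial_ig>0$. Sender $i$'s payoff is $u+\varepsilon v^i$, where $v^i\in C^2(\mathbb R\times\Theta)$ and $\varepsilon>0$. Subtracting a function of $\theta$, we may assume $v^i(g(\theta),\theta)=0$. The players' losses are
$$\ell(a,\theta)=u(g(\theta),\theta)-u(a,\theta),\qquad \ell^i=\ell-\varepsilon v^i .$$
Define
$$H(\theta)=-\tfrac12u_{aa}(g(\theta),\theta),\qquad b_i(\theta)=\frac{v^i_a(g(\theta),\theta)}{2H(\theta)},\qquad h=fH .$$
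We call $b_i$ the *bias* of sender $i$. The leading example has $\ell=(a-g)^2$ and sender payoffs $-(a-g-\varepsilon b_i)^2$.

**Equilibrium concept.** A mechanism $\pi(da\mid\theta)$ maps reports to random recommendations in $A$. If sender $i$ has signal $t$ and reports $s$, her expected loss is proportional to
$$V_i(t,s)=\iint (f\ell^i)(a,t,\theta_{-i})\,\pi(da\mid s,\theta_{-i})\,d\theta_{-i}.$$
The mechanism is *truthful* if $V_i(t,t)\le V_i(t,s)$ for all $i,t,s$. It is *obedient* if $\mathbb E[\ell_a(a,\theta)\mid a]=0$ almost surely. A *communication equilibrium* is a truthful and obedient mechanism. Its *loss* is $L=\mathbb E[\ell(a,\theta)]$.

A *conversation* is a finite or countable sequence of messages, each sent by a player or by an independent random device, after which the receiver acts. Players may randomize independently. Messages may be hidden from some senders, which allows for simultaneous messages, but the receiver sees all of them. In an equilibrium of a conversation every type best responds, so the outcome is a communication equilibrium.

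Let $L^C(\varepsilon)$, $L^M(\varepsilon)$ and $L^D(\varepsilon)$ be the infimum of the loss over truthful mechanisms (commitment), communication equilibria (mediation) and equilibria of conversations (direct communication), respectively. Then $L^C\le L^M\le L^D$.

### 2.2 Equilibrium analysis

To motivate the definitions, suppose that the action is $g+\varepsilon\varphi(\theta)$. To first order, truthfulness and obedience read
$$\mathbb E[Hg_i(\varphi-b_i)\mid\theta_i]=0\ \text{ for all } i,\qquad \mathbb E[H\varphi\mid g]=0, \tag{1}$$
and the loss is $\varepsilon^2\mathbb E[H\varphi^2]$. We work with the dual of the resulting least-squares problem. The proofs impose no such form on the mechanism.

For functions $\xi=(\xi_1,\dots,\xi_n)$ on $[0,1]$ and $\eta$ on $g(\Theta)$, let
$$\psi_{\xi,\eta}(\theta)=\sum_i\xi_i(\theta_i)g_i(\theta)-\eta(g(\theta)),\qquad B(\xi)=\sum_i\int_0^1\xi_i\beta_i\,dt,$$
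where $\beta_i(t)=\int (hg_ib_i)(t,\theta_{-i})\,d\theta_{-i}$. Define
$$Q=\sup\big\{2B(\xi)-\mathbb E[H\psi_{\xi,\eta}^2]\ :\ \xi_i\in L^2[0,1],\ \eta\circ g\in L^2(\Theta)\big\}. \tag{2}$$
The biases are *effective* if some $\beta_i$ is not identically zero. This holds, for instance, if some $b_i$ is nonzero and does not change sign. It is equivalent to $Q>0$.

A *symmetry* of $g$ is a continuous $\xi\neq0$ such that $\psi_{\xi,\eta}\equiv0$ for some $\eta$. In words, the senders can each shift their signals slightly so that the effect on the ideal action depends only on the ideal action itself. We call $g$ *rigid* if it has no symmetry. Rigidity does not depend on the prior or on the biases.

## 3 Results

### 3.1 Optimal mediation

**Proposition 1** (Optimal mediation). *If $g$ is rigid, the supremum in (2) is finite and attained, and*
$$L^M(\varepsilon)=Q\varepsilon^2+o(\varepsilon^2)\qquad\text{as }\varepsilon\to0 .$$

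If $(\xi,\eta)$ attains the supremum, then $\varphi=\psi_{\xi,\eta}$ solves (1) and $Q=\mathbb E[H\varphi^2]$. The solution has a simple interpretation. It is as if sender $i$ exaggerated her signal by $\varepsilon\xi_i$, the mediator announced only the value of $g$ at the reports, and the receiver discounted that value by $\varepsilon\eta$. The mechanism in the proof also adds a small amount of noise, which makes all incentive constraints hold exactly.

### 3.2 Rigidity

Call $g$ *additive* if $g=\Gamma(\sum_i\gamma_i(\theta_i))$ for $C^1$ functions $\Gamma,\gamma_i$ with positive derivatives.

**Proposition 2** (Necessity of rigidity).

*(i) If $g$ has a symmetry $\xi$ with $B(\xi)\ne0$, then $\liminf_{\varepsilon\to0}L^M(\varepsilon)/\varepsilon^{3/2}>0$. Hence $L^M(\varepsilon)=O(\varepsilon^2)$ for all $v^1,\dots,v^n$ if and only if $g$ is rigid.*

*(ii) If $g$ is additive, no $b_i$ changes sign, and some $b_i$ is nonzero, then $\liminf_{\varepsilon\to0}L^M(\varepsilon)/\varepsilon>0$.*

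**Proposition 3** (Genericity). *For every $k\ge2$, the rigid functions contain an open and dense subset of $\{g\in C^k(\Theta):g_i>0\text{ for all }i\}$. An example of a rigid function is*
$$g^*(\theta)=\sum_i\theta_i+\sum_{i<j}\theta_i^2\theta_j^2 .$$

### 3.3 Comparison with commitment and conversation

**Proposition 4** (Value of mediation). *If the biases are effective, then*
$$\liminf_{\varepsilon\to0}\frac{L^C(\varepsilon)}{\varepsilon^2}>0\qquad\text{and}\qquad\liminf_{\varepsilon\to0}\frac{L^D(\varepsilon)}{\varepsilon}>0 .$$
*If in addition $g$ is rigid, then $L^M/L^C$ stays bounded, while $L^D/L^M$ grows at least in proportion to $1/\varepsilon$.*

With dispersed information, the lack of commitment thus generically costs only a constant factor, provided that the individual reports are kept from the receiver.

## 4 Conclusion

We have determined the leading term of the loss under optimal mediation with several partially informed senders, for every rigid ideal action. Mediation then attains the order of full commitment, which no conversation with the receiver does. Two cases remain unresolved. For ideal actions with a symmetry, we prove only lower bounds. Our bound for conversations also does not cover senders who talk to each other unobserved by the receiver.

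## References

Arieli, I., I. Geffner, and M. Tennenholtz (2022). Mediated cheap talk design. arXiv:2211.14670.

Austen-Smith, D. (1993). Interested experts and policy advice: Multiple referrals under open rule. *Games and Economic Behavior* 5, 3–43.

Battaglini, M. (2002). Multiple referrals and multidimensional cheap talk. *Econometrica* 70, 1379–1401.

Blaschke, W. and G. Bol (1938). *Geometrie der Gewebe*. Springer.

Blume, A., O. Board, and K. Kawamura (2007). Noisy talk. *Theoretical Economics* 2, 395–440.

Breiman, L. and J. Friedman (1985). Estimating optimal transformations for multiple regression and correlation. *Journal of the American Statistical Association* 80, 580–598.

Crawford, V. and J. Sobel (1982). Strategic information transmission. *Econometrica* 50, 1431–1451.

Dai, Y. and A. Merotto (2026). When is mediated communication possible? arXiv:2611.10300.

Dessein, W. (2002). Authority and communication in organizations. *Review of Economic Studies* 69, 811–838.

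Dilmé, F. (2022). Strategic communication with a small conflict of interest. *Games and Economic Behavior* 134, 1–19.

Forges, F. (1986). An approach to communication equilibria. *Econometrica* 54, 1375–1385.

Goltsman, M., J. Hörner, G. Pavlov, and F. Squintani (2009). Mediation, arbitration and negotiation. *Journal of Economic Theory* 144, 1397–1420.

Krishna, V. and J. Morgan (2001). A model of expertise. *Quarterly Journal of Economics* 116, 747–775.

Krishna, V. and J. Morgan (2004). The art of conversation: Eliciting information from experts through multi-stage communication. *Journal of Economic Theory* 117, 147–179.

Kushilevitz, E. and N. Nisan (1997). *Communication Complexity*. Cambridge University Press.

McGee, A. and H. Yang (2013). Cheap talk with two senders and complementary information. *Games and Economic Behavior* 79, 181–191.

Milgrom, P. and I. Segal (2002). Envelope theorems for arbitrary choice sets. *Econometrica* 70, 583–601.

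Myerson, R. (1982). Optimal coordination mechanisms in generalized principal–agent problems. *Journal of Mathematical Economics* 10, 67–81.

Wolinsky, A. (2002). Eliciting information from multiple experts. *Games and Economic Behavior* 41, 141–160.

## A Proofs of Propositions 1–4

Throughout, $\varepsilon\le1$ and $z=a-g(\theta)$. Constants $c,C>0$ and those in $O(\cdot)$ may depend on the primitives and on objects already fixed, but not on $\varepsilon$ or on the mechanism.

Differentiating the identities $\ell_a(g,\theta)=0$ and $v^i(g,\theta)=0$ gives $\partial_i\ell_a=-2Hg_i$ and $\partial_iv^i=-2Hb_ig_i$ at $a=g$. Taylor's theorem then yields, for bounded $a$,
$$
\begin{aligned}
cz^2\le\ell&=Hz^2+O(|z|^3), &\ell^i&=H(z^2-2\varepsilon b_iz)+O(|z|^3+\varepsilon z^2),\\
\ell_a&=2Hz+O(z^2), &\partial_i(f\ell^i)&=-2hg_i(z-\varepsilon b_i)+O(z^2+\varepsilon|z|).
\end{aligned}\tag{3}
$$

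### A.1 Two identities

**Lemma 1.** *Let $\pi$ be truthful with loss $L$, and let $w_i(t)=V_i(t,t)$. Then*
$$-C\varepsilon^2\le w_i\le C(L+\varepsilon^2)^{2/3},\tag{4}$$
*and for every $\xi\in C^1$,*
$$\mathbb E\Big[Hz\sum_i\xi_ig_i\Big]=\varepsilon B(\xi)-\frac12\sum_i\big[\xi_iw_i\big]_0^1+O(L+\varepsilon^2).\tag{5}$$
*If $\pi$ is obedient, then for every Lipschitz $\eta$,*
$$\mathbb E[Hz\,\eta(g)]=O(L).\tag{6}$$

*Proof.* Let $r_i(t)=\iint z^2f\,\pi(da\mid t,\theta_{-i})\,d\theta_{-i}$, so that $\int r_i\le CL$. Since $|v^i|\le C|z|$,
$$cr_i-C\varepsilon^2\le w_i\le C(r_i+\varepsilon^2).$$
The function $w_i=\min_sV_i(\cdot,s)$ is Lipschitz. Almost everywhere, its derivative equals that of $V_i$ in its first argument at $(t,t)$. By (3),
$$w_i'(t)=-2\iint hg_i(z-\varepsilon b_i)\,\pi(da\mid t,\theta_{-i})\,d\theta_{-i}+O(r_i(t)+\varepsilon^2).$$
Multiplying by $\xi_i$, integrating by parts and summing over $i$ gives (5).

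For large $C'$, the function $\omega=w_i+C'\varepsilon^2$ satisfies $\omega\ge c(r_i+\varepsilon^2)$. Hence $|\omega'|\le C\sqrt\omega$, so $\sqrt\omega$ is Lipschitz. If $m=\max\omega$, then $\omega\ge m/4$ on an interval of length at least $c\sqrt m$. Thus $m^{3/2}\le C\int\omega\le C(L+\varepsilon^2)$, which gives (4).

Finally, obedience gives $\mathbb E[\eta(a)\ell_a]=0$, and $\eta(a)\ell_a=2Hz\,\eta(g)+O(z^2)$. This proves (6). ∎

### A.2 Proof of Proposition 1

**Step 1: The lower bound.** Fix $\xi\in C^1$ vanishing at $0$ and $1$, fix a Lipschitz $\eta$, and write $\psi=\psi_{\xi,\eta}$. We have
$$\ell-2\varepsilon H\psi z\ge-\varepsilon^2H\psi^2-C\varepsilon^3 .$$
Indeed, for a large constant $C'$ the left side is nonnegative when $|z|\ge C'\varepsilon$. Otherwise $\ell=Hz^2+O(\varepsilon^3)$, and we complete the square. Taking expectations and using (5) and (6), every communication equilibrium satisfies
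$$L\ge\varepsilon^2\big(2B(\xi)-\mathbb E[H\psi^2]\big)-C\varepsilon(L+\varepsilon^2).\tag{7}$$
Such pairs $(\xi,\eta)$ are dense among those in (2). Hence $\liminf L^M/\varepsilon^2\ge Q$.

**Step 2: Averaging over level sets.** For $k\in C(\Theta)$, let $Pk$ be the density of the image of the measure $k\,d\theta$ under $g$. Let $p_j^k(t,\cdot)$ be the density of the image of $k(t,\theta_{-j})\,d\theta_{-j}$ under $g(t,\cdot)$. We use the following facts.

- $|p^k_j|\le C\|k\|_\infty$.
- The maps $t\mapsto p_j^k(t,\cdot)$ and $a\mapsto p_j^k(\cdot,a)$ are continuous into $L^2$, and hence into $L^1$.
- $Pk=\int p_j^k(t,\cdot)\,dt$ is continuous, and $Ph>0$ in the interior of $g(\Theta)$.

To see this, pick $l\ne j$, which is possible because $n\ge2$, and substitute $a=g$ for $\theta_l$. Then $p_j^k(t,a)$ is the integral, over any remaining coordinates, of
$$\frac{k}{g_l}\cdot\mathbf 1\{g|_{\theta_l=0}\le a\le g|_{\theta_l=1}\},$$
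evaluated where $g=a$. The integrand is bounded. It is continuous except where $a=g|_{\theta_l=0}$ or $a=g|_{\theta_l=1}$. This set is null for fixed $t$, and also for fixed $a$ because $g_j>0$. Dominated convergence gives the continuity claims. Positivity holds because each interior level set meets the interior of $\Theta$.

**Step 3: The least-squares problem.** Call a compact interval $J$ in the interior of $g(\Theta)$ *large* if $g(\theta)\in J$ whenever at most one coordinate of $\theta$ lies outside $[\frac13,\frac23]$. Large intervals exist because $n\ge2$.

For large $J$ and $x=(\xi,\eta)\in L^2[0,1]^n\times L^2(J)$, define the self-adjoint operator $G_J$ by
$$\langle G_Jx,x'\rangle=\int\mathbf 1_J(g)\,h\,\psi_x\psi_{x'}\,d\theta .$$
Its components are $\int\mathbf 1_J(g)hg_i\psi_x\,d\theta_{-i}$ and $-P[h\psi_x]$.

Write $G_J=M+K$, where $M$ multiplies $\xi_i$ by $\int\mathbf 1_J(g)hg_i^2\,d\theta_{-i}$ and $\eta$ by $Ph$. These multipliers are continuous and strictly positive. The blocks of $K$ are integral operators with bounded kernels that depend continuously, in $L^2$, on the output variable. For the blocks linking $\xi_j$ and $\eta$, this is Step 2. For those linking $\xi_i$ and $\xi_j$, it holds because level sets of $g(t,\cdot)$ are null. So $K$ is compact and maps $L^2$ boundedly into continuous functions. In particular, $\ker G_J$ is finite-dimensional and consists of continuous functions.

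Let $N_J$ be the space of $\xi$-components of $\ker G_J$. It shrinks as $J$ grows. Choose $J_0$ with $\dim N_{J_0}$ minimal, so that $N_J=N_{J_0}$ for all $J\supseteq J_0$. For $\xi\in N_{J_0}$, the function $\sum_i\xi_ig_i$ is then constant on every interior level set of $g$. The two extreme level sets are single points. By rigidity, $\xi=0$.

Thus $G_J$ is injective for $J\supseteq J_0$. By the Fredholm alternative it is invertible, and being nonnegative it is coercive. The identity $x=M^{-1}(G_Jx-Kx)$ shows that $G_J^{-1}$ is also bounded on continuous functions with the supremum norm.

Let $x^J=(\xi^J,\eta^J)$ be the continuous solution of $G_Jx=(\beta,0)$. Put $\varphi^J=\mathbf 1_J(g)\psi_{x^J}$ and
$$Q_J=\mathbb E[H(\varphi^J)^2]=B(\xi^J)=\max_x\Big\{2B(\xi)-\int\mathbf 1_J(g)h\psi_x^2\,d\theta\Big\}.$$
Then $Q\le Q_J\le Q_{J_0}<\infty$. So $\varphi^J$ is bounded in $L^2$, and so is $\xi^J$ by coercivity of $G_{J_0}$. The same follows for $\mathbf 1_J(g)\eta^J(g)$.

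Let $J$ increase to the interior of $g(\Theta)$ along a sequence on which these functions converge weakly. Functions of $g$ form a closed subspace of $L^2(\Theta)$. Hence $\xi^J\rightharpoonup\xi$ and $\varphi^J\rightharpoonup\psi_{\xi,\eta}$ for some pair admissible in (2). By weak lower semicontinuity,
$$\limsup Q_J=\limsup\big(2B(\xi^J)-\mathbb E[H(\varphi^J)^2]\big)\le2B(\xi)-\mathbb E[H\psi_{\xi,\eta}^2]\le Q .$$
So the supremum in (2) is attained, and $Q_J\to Q$.

**Step 4: A class of mechanisms.** Fix $J\supseteq J_0$ and $\bar y\ge1$. Consider bounded measurable functions $\kappa(\theta,y)$ that are continuous in $\theta$ and vanish for $|y|>\bar y$.

If $\kappa\ge0$ and $\int\kappa\,dy\le1$, then $\kappa$ defines a mechanism. After the report $\theta$, it recommends $g(\theta)+\varepsilon y$, where $y$ has sub-density $\kappa(\theta,y)\mathbf 1_J(g(\theta)+\varepsilon y)$. With the remaining probability it recommends $g(\theta)$.

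For $\theta_i=t\in[0,1]$ and $a\in J$, define the following continuous functions, which are linear in $\kappa$:
$$
\begin{aligned}
T_i\kappa(t)&=\frac1{2\varepsilon}\iint\big[\partial_i(f\ell^i)(g,\theta)-\partial_i(f\ell^i)(g+\varepsilon y,\theta)\big]\,\kappa\,\mathbf 1_J(g+\varepsilon y)\,dy\,d\theta_{-i},\\
R\kappa(a)&=\frac1{2\varepsilon}\int P\big[f\,\ell_a(g+\varepsilon y,\cdot)\,\kappa(\cdot,y)\big](a-\varepsilon y)\,dy,\\
S_i\kappa(t)&=\frac1{\varepsilon^2}\iint (f\ell^i)(g+\varepsilon y,\theta)\,\kappa\,\mathbf 1_J(g+\varepsilon y)\,dy\,d\theta_{-i}.
\end{aligned}
$$
Then $V_i(t,t)=\varepsilon^2S_i\kappa(t)$. The derivative of $V_i$ in its first argument at $(t,t)$ is $2\varepsilon(\beta_i-T_i\kappa)(t)$.

*Claim.* Fix polynomials $W_1,\dots,W_n$. For all small $\varepsilon$, any such mechanism is a communication equilibrium if, for all $i$,
$$T_i\kappa=\beta_i-\tfrac\varepsilon2W_i',\qquad R\kappa=0,\qquad S_i\kappa-W_i\text{ is constant}.\tag{8}$$

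Since $\ell_a(g,\theta)=0$, the signed measure $\mathbb E[\ell_a\mathbf 1\{a\in\cdot\}]$ is concentrated on $J$ and has density $2\varepsilon R\kappa$ there. So the mechanism is obedient.

For truthfulness, fix a report $s$ and let $D(t)=V_i(t,s)-V_i(t,t)$. By (8), $V_i(t,t)=\varepsilon^2W_i(t)+\text{const}$ and $D(s)=D'(s)=0$. Compare $D$ with
$$D_0(t)=\int(f\ell)\big(g(s,\theta_{-i}),t,\theta_{-i}\big)\,d\theta_{-i}.$$
We have $D_0(s)=D_0'(s)=0$, and $D_0(t)\ge c(t-s)^2$ because $g_i\ge c$. All recommendations lie within $\bar y\varepsilon$ of $g(s,\theta_{-i})$, and $\partial_i^2(f\ell)$ is Lipschitz in $a$. Therefore $D''-D_0''=O(\varepsilon)$ uniformly in $s$ and $t$. It follows that $D(t)\ge(c-C\varepsilon)(t-s)^2\ge0$, which proves the claim.

By (3), up to uniform errors $O(\varepsilon\|\kappa\|_\infty)$,
$$
\begin{aligned}
T_i\kappa&\simeq\iint hg_i\,y\,\kappa\,\mathbf 1_J(g+\varepsilon y)\,dy\,d\theta_{-i},\\
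R\kappa(a)&\simeq\int y\,P[h\kappa(\cdot,y)](a-\varepsilon y)\,dy,\\
S_i\kappa&\simeq\iint h\,(y^2-2b_iy)\,\kappa\,\mathbf 1_J(g+\varepsilon y)\,dy\,d\theta_{-i}.
\end{aligned}\tag{9}
$$
For each $t$ and $y$, the indicators $\mathbf 1_J(g+\varepsilon y)$ and $\mathbf 1_J(g)$ differ on a set of $\theta_{-i}$ of measure $O(\varepsilon)$. Each $P[h\kappa(\cdot,y)]$ is uniformly continuous. So for a fixed $\kappa$ with moments $m_k(\theta)=\int y^k\kappa\,dy$, the three expressions converge uniformly, as $\varepsilon\to0$, to
$$\int\mathbf 1_J(g)hg_im_1\,d\theta_{-i},\qquad P[hm_1],\qquad\int\mathbf 1_J(g)h\,(m_2-2b_im_1)\,d\theta_{-i}.\tag{10}$$

**Step 5: Correcting small errors.** Let $Y$ be the space of continuous triples $X=(\xi,\eta,\sigma)$ with the supremum norm. Here $\xi$ and $\sigma$ consist of $n$ functions on $[0,1]$, each $\sigma_i$ has integral zero, and $\eta$ is defined on $J$. Extend $\eta$ continuously by constants outside $J$.

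Let $\chi$ be a continuous probability density supported in $[\frac13,\frac23]$, and let $\chi_j(\theta)=\prod_{l\ne j}\chi(\theta_l)$. Define
$$\kappa_X(\theta,y)=\frac32\,\mathbf 1\{|y|\le1\}\Big[y\Big(\sum_j\xi_jg_j-\eta(g+\varepsilon y)\Big)+\frac1h\sum_j\sigma_j(\theta_j)\chi_j\Big].$$
Then $\|\kappa_X\|_\infty\le C\|X\|$. Define $\Lambda_\varepsilon:Y\to Y$ by
$$\Lambda_\varepsilon X=(T\kappa_X,\,-R\kappa_X,\,S\kappa_X),$$
where we subtract from each $S_i\kappa_X$ its mean.

We claim that $\Lambda_\varepsilon$ converges *in operator norm* to the map $\Lambda_0$ given by (10) with $m_1=\psi_{\xi,\eta}$ and $m_2=h^{-1}\sum_j\sigma_j\chi_j$. It suffices to show that setting $\varepsilon=0$ in (9), including in $\eta(g+\varepsilon y)$, changes each term by $o(1)\|X\|$. There are four kinds of terms.

1. The $\xi$- and $\sigma$-terms in $T_i$ and $S_i$ change only through the indicator, and hence by $O(\varepsilon)\|X\|$.
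2. For each $y$, the $\eta$-terms in $T_i$ and $S_i$ have the form $\int_J\eta(a)\,p_i^k(t,a-\varepsilon y)\,da$ with $k\in\{hg_i,h,hb_i\}$. The family $\{p_i^k(t,\cdot)\}_t$ is compact in $L^1$, so translation is uniformly continuous on it.
3. The $\xi$- and $\sigma$-terms in $R$ have the forms $\int\xi_j(t)\,p_j^{hg_j}(t,a-\varepsilon y)\,dt$ and $\int\sigma_j(t)\,p_j^{\chi_j}(t,a-\varepsilon y)\,dt$. The maps $a\mapsto p_j^k(\cdot,a)$ are uniformly continuous into $L^1$.
4. The $\eta$-term in $R$ has the form $\eta(a)\,Ph(a-\varepsilon y)$, and $Ph$ is uniformly continuous.

This proves the claim.

Since $J$ is large, $g\in J$ on the support of each $\chi_j$. Since the $\sigma_j$ have integral zero, $\int\sum_j\sigma_j\chi_j\,d\theta_{-i}=\sigma_i$. Hence
$$\Lambda_0X=\big(G_J(\xi,\eta),\ \sigma+F(\xi,\eta)\big)$$
for a bounded linear map $F$. By Step 3, $\Lambda_0$ is invertible on $Y$. So for all small $\varepsilon$, the map $\Lambda_\varepsilon$ is invertible with $\|\Lambda_\varepsilon^{-1}\|\le C$.

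**Step 6: The upper bound.** Fix $\delta\in(0,\frac13)$. Let $\varphi=\psi_{x^J}\in C(\Theta)$, with $\eta^J$ extended as above. Let $\rho$ be a continuous, even probability density supported in $[-\delta,\delta]$, and put
$$\kappa_0(\theta,y)=(1-3\delta)\,\rho\Big(y-\frac{\varphi(\theta)}{1-3\delta}\Big)+\delta\,\mathbf 1\{|y|\le1\}.$$
Choose $\bar y$ so that $\kappa_0$ vanishes for $|y|>\bar y$. The mass of $\kappa_0$ is $1-\delta$, and its first moment is $\varphi$.

By (10), $(T\kappa_0,-R\kappa_0)\to G_Jx^J=(\beta,0)$ uniformly, and each $S_i\kappa_0$ converges uniformly to a continuous function. Choose polynomials $W_i$ within $\gamma>0$ of these limits. For small $\varepsilon$, the residual
$$r=\big(\beta-\tfrac\varepsilon2W'-T\kappa_0,\ \ R\kappa_0,\ \ W-S\kappa_0\big),$$
with the last components centered, has norm at most $3\gamma$.

Let $X=\Lambda_\varepsilon^{-1}r$ and $\kappa=\kappa_0+\kappa_X$. Then $\kappa$ satisfies (8) exactly. The constants in Step 5 do not depend on $\gamma$, so we can choose $\gamma$ such that $|\kappa_X|\le\frac\delta2\mathbf 1\{|y|\le1\}$. Then $\kappa\ge0$ and $\int\kappa\,dy\le1$. By Step 4, $\kappa$ is a communication equilibrium for all small $\varepsilon$.

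The second moment of $\kappa$ is at most $\varphi^2/(1-3\delta)+2\delta$. By (3),
$$\limsup_{\varepsilon\to0}\frac{L^M(\varepsilon)}{\varepsilon^2}\le\frac{Q_J}{1-3\delta}+2\delta\,\mathbb E[H].$$
Let $\delta\to0$, and then let $J$ grow as in Step 3. Together with Step 1, this proves Proposition 1. ∎

### A.3 Proof of Proposition 2

We first show that a symmetry $\xi$ and its associated $\eta$ are $C^1$. On the diagonal,
$$\eta(g(t,\dots,t))=\sum_i\xi_i(t)\,g_i(t,\dots,t).$$
So $\eta$ is continuous, and it is $C^1$ once $\xi$ is.

Fix $i$ and $l\ne i$, set $\theta_i=t$, and hold any other coordinates at $\frac12$. Integrate $\psi_{\xi,\eta}=0$ against a smooth probability density $\chi(\theta_l)$ with compact support in $(0,1)$:
$$\xi_i(t)\int g_i\chi\,d\theta_l=\int\eta(g)\chi\,d\theta_l-\sum_{j\ne i}\int\xi_jg_j\chi\,d\theta_l .$$
The last sum and the positive factor on the left are $C^1$ in $t$, because $g\in C^2$. So is the first term on the right, as one sees by substituting $a=g$ for $\theta_l$. Hence $\xi_i\in C^1$.

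We may therefore apply (5) and (6). Since $\psi_{\xi,\eta}=0$, every communication equilibrium satisfies
$$\varepsilon B(\xi)=\frac12\sum_i\big[\xi_iw_i\big]_0^1+O(L+\varepsilon^2).\tag{11}$$

*(i)* By (4) and (11), $\varepsilon|B(\xi)|\le C(L+\varepsilon^2)^{2/3}$, which gives the bound.

For the equivalence, note that $B(\xi)$ is a nonzero continuous linear functional of $(b_1,\dots,b_n)$. The payoffs $v^i=2k_i(\theta)(a-g)$ with smooth $k_i$ give a dense set of biases $b_i=k_i/H$. So $B(\xi)\neq0$ for some payoffs. The converse is Proposition 1.

*(ii)* Let $\xi_i=(\alpha_i-\gamma_i)/\gamma_i'$, where $\alpha_i=\gamma_i(1)$ if $b_i\ge0$ and $\alpha_i=\gamma_i(0)$ otherwise. Then
$$\sum_i\xi_ig_i=\Gamma'\Big(\sum_i\gamma_i\Big)\sum_i(\alpha_i-\gamma_i)$$
is a function of $g$, so $\xi$ is a symmetry. Moreover $B(\xi)>0$ and $\xi_i(0)\ge0\ge\xi_i(1)$. By the lower bound in (4), the boundary terms in (11) are at most $C\varepsilon^2$. Hence $\varepsilon B(\xi)\le C(L+\varepsilon^2)$. ∎

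### A.4 Proof of Proposition 3

Write $g_{li}=\partial_l\partial_ig$. By Section A.3 we may differentiate $\psi_{\xi,\eta}=0$. Every symmetry thus satisfies
$$\xi_i'+\sum_l\xi_l\frac{g_{li}}{g_i}=\xi_j'+\sum_l\xi_l\frac{g_{lj}}{g_j}\qquad\text{for all }i,j,\tag{12}$$
since both sides equal $\eta'(g)$. Put $c_i=\xi_i(0)$ and $\lambda_i=\xi_i'(0)$.

First, we show that for $g^*$ the only $C^1$ solution of (12) is zero. On the $i$th coordinate axis, (12) reads $\xi_i'(t)=\lambda_j+2c_jt^2$ for $j\ne i$. So all $\lambda_i$ equal some $\lambda$, and $\xi_i(t)=c_i+\lambda t+\frac23c_jt^3$.

On the face where $(\theta_i,\theta_j)=(x,y)$ and all other coordinates vanish, (12) becomes
$$2c_jx^2+\frac{2y^2\xi_i(x)+4xy\,\xi_j(y)}{1+2xy^2}=2c_iy^2+\frac{2x^2\xi_j(y)+4xy\,\xi_i(x)}{1+2x^2y}.$$
Comparing the Taylor coefficients of $xy$, $xy^2$ and $xy^4$ gives, in turn, $c_i=c_j$, $6\lambda=0$ and $-\frac43c_i=0$. Hence $\xi=0$, and $g^*$ is rigid.

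Now let $g$ be arbitrary, and fix for each $i$ some $j\ne i$. On the $i$th axis, (12) is a linear differential equation for $\xi_i$. Its inhomogeneous term is linear in $p=(c_1,\dots,c_n,\lambda_1,\dots,\lambda_n)$. For $p\in\mathbb R^{2n}$, let $\xi^p$ be the solution of these equations with $\xi_i^p(0)=c_i$.

Let $Z_gp$ collect the residuals of $\xi^p$ in (12), viewed in $L^2(\Theta)$, together with the numbers $(\xi_i^p)'(0)-\lambda_i$. The map $Z_g$ is linear. It is injective if and only if (12) has no nonzero $C^1$ solution. So $\Delta(g)=\det(Z_g^*Z_g)\ne0$ implies that $g$ is rigid, and $\Delta(g^*)\ne0$.

The function $\Delta$ is continuous in the $C^2$ norm, so $\{\Delta\ne0\}$ is open. Along $g^s=(1-s)g+sg^*$, $s\in[0,1]$, the coefficients of (12) are analytic in $s$, and hence so is $\Delta(g^s)$. It is nonzero at $s=1$ and therefore has finitely many zeros. So $\{\Delta\ne0\}$ is dense. ∎

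### A.5 Proof of Proposition 4

Since the biases are effective, there is $\xi\in C^1$ vanishing at $0$ and $1$ with $B(\xi)>0$. Let $\psi=\sum_i\xi_ig_i$.

With $\eta=0$, inequality (7) does not use obedience. Applying it to a small multiple of $\xi$ gives $\liminf L^C/\varepsilon^2>0$.

Now consider an equilibrium of a conversation. Let $\tau$ consist of all messages and the receiver's own randomization, so that $a$ is a function of $\tau$.

Suppose for the moment that the same strategies are played under the uniform prior. Each message of a sender depends only on earlier messages and on her own signal and randomization. Conditioning a product measure on a function of one factor leaves it a product measure. By induction, and by martingale convergence for infinite conversations, the posterior given $\tau$ is a product measure $\mu$ on $\Theta$.

Under the true prior, the posterior $\nu$ has density $f/\int f\,d\mu$ with respect to $\mu$. This density lies between two positive constants.

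Let $\bar\theta$ be the mean of $\mu$. Under $\mu$, the centered functions $\mathbb E_\mu[g\mid\theta_i]$ are projections of $g$ onto mutually orthogonal subspaces. Each has slope at least $\min g_i>0$. Hence
$$\mathbb E_\mu z^2\ge\operatorname{Var}_\mu g\ge\sum_i\operatorname{Var}_\mu\mathbb E_\mu[g\mid\theta_i]\ge c\,\mathbb E_\mu|\theta-\bar\theta|^2,$$
and so $\mathbb E_\nu|\theta-\bar\theta|^2\le C\,\mathbb E_\nu z^2$.

The receiver best responds, so $\mathbb E_\nu\ell_a=0$. Since $\psi$ is Lipschitz and $|\ell_a|\le C|z|$, the Cauchy–Schwarz inequality gives
$$|\mathbb E_\nu[\psi\,\ell_a]|=\big|\mathbb E_\nu[(\psi-\psi(\bar\theta))\,\ell_a]\big|\le C\,\mathbb E_\nu z^2 .$$
Averaging over $\tau$ and using (3) yields $\mathbb E[Hz\psi]=O(L)$. By (5), $\varepsilon B(\xi)\le C(L+\varepsilon^2)$, with a constant that does not depend on the conversation. Hence $\liminf L^D/\varepsilon>0$.

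The statements about the ratios now follow from Proposition 1. ∎
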